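\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}

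\title[Geometric generators on symmetric spaces]{Geometric generators for the invariant differential operators on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a simply connected irreducible Riemannian symmetric space of any rank, every isometry-invariant differential operator is a noncommutative polynomial in the covariant derivative $\nabla$ and its adjoint $\nabla^*$. Unless the root system is $A_r$ with $r\geq4$, the operators $(\nabla^*)^m\nabla^m$ already generate. We also give explicit, geometrically defined, algebraically independent generators of $\DD_G(X)$ for every semisimple symmetric space $X=G/H$. This solves a problem posed by Schwarz, who treated the pseudo-Hermitian case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/H$ be a semisimple symmetric space of rank $r$, with $G$ connected. Its algebra $\DD_G(X)$ of $G$-invariant differential operators is a polynomial ring in $r$ variables. This algebra does not change under coverings, so we take $X$ simply connected. In rank one it is generated by $\nabla^*\nabla$. In higher rank, generators are usually obtained by choosing invariant polynomials for each space separately.

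Schwarz \cite{Sc} posed the problem of finding generators defined by the geometry of $X$. He solved it for simple pseudo-Hermitian spaces with irreducible isotropy representation, using the higher Laplacians of Engli\v s and Peetre \cite{EP}. Those operators are built from $\bar\partial$ and require a complex structure. We solve the problem in general, using the Riemannian higher Laplacians
\[
 \Delta_m=(-1)^m(\nabla^*)^m\nabla^m .
\]

Let $\fg=\fh\oplus\fq$ be the \emph{complexified} Lie algebra of $G$, decomposed under the involution $\sigma$, and let $\Sigma$ be the restricted root system. We call $X$ \emph{irreducible} if $\fg$ has no nontrivial $\sigma$-stable ideal. This includes all irreducible Riemannian symmetric spaces and all spaces in Schwarz's theorem.

Let $\DD^\natural(X)\subseteq\DD_G(X)$ be the subalgebra fixed by $\Aut(\fg,\sigma)$. For irreducible Riemannian $X$, this is the algebra of operators invariant under the full isometry group. It is therefore the most that one can hope to obtain from the metric alone. It equals $\DD_G(X)$ unless $\Sigma$ is $A_r$ $(r\geq2)$, $D_r$ or $E_6$.

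\begin{thmA}
Let $X$ be an irreducible symmetric space.
\begin{enumerate}
\item An operator on functions belongs to $\DD^\natural(X)$ if and only if it is a noncommutative polynomial in $\nabla$ and $\nabla^*$ with constant coefficients.
\item If $\Sigma$ is not of type $A_r$ with $r\geq4$, then the operators $\Delta_m$ generate $\DD^\natural(X)$.
\end{enumerate}
\end{thmA}

We do not know whether (2) also holds in the excluded type.

To generate all of $\DD_G(X)$ in types $A$, $D$ and $E_6$, some datum besides the metric is necessary. These spaces carry a distinguished parallel symmetric tensor $P$. It corresponds to the cubic invariant of $A_r$, the Pfaffian of $D_r$, or the quintic invariant of $E_6$. In type $D_4$, let $P'$ be an image of $P$ under triality. Put
\[
 \Delta_m^P=(-1)^m(\nabla^*)^m\,P(\nabla)\,\nabla^m .
\]
We call an even number $d$ \emph{resonant} for $X$ in the following cases:
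\begin{itemize}
\item $d=4$ and $(\fg,\fh)$ is of type EIII or EVII;
\item $d=6$ and $(\fg,\fh)$ is of type EIX;
\item $\fg$ is $\so_N$ or $\so_N\oplus\so_N$, where $N=2^{d-1}$, $4\leq d\leq 2r$ and $\Sigma\neq D_4$.
\end{itemize}

\begin{thmB}
Let $X$ be an irreducible symmetric space. The following operators are algebraically independent generators of $\DD_G(X)$, provided that $\Delta_d$ is replaced by $\Delta_{d+1}$ when $d$ is resonant.
\[
\begin{array}{l|l}
\Sigma&\text{generators}\\ \hline
A_1,\,B_r,\,C_r,\,BC_r&\Delta_1,\Delta_4,\Delta_6,\ldots,\Delta_{2r}\\
G_2&\Delta_1,\Delta_6\\
F_4&\Delta_1,\Delta_6,\Delta_8,\Delta_{12}\\
E_7&\Delta_1,\Delta_6,\Delta_8,\Delta_{10},\Delta_{12},\Delta_{14},\Delta_{18}\\
E_8&\Delta_1,\Delta_8,\Delta_{12},\Delta_{14},\Delta_{18},\Delta_{20},\Delta_{24},\Delta_{30}\\
A_r\ (r\geq2)&\Delta_1,\ \Delta_d\ (4\leq d\leq r+1,\ d\text{ even}),\\
&\Delta_0^P,\ \Delta^P_{d-2}\ (5\leq d\leq r+1,\ d\text{ odd})\\
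D_4&\Delta_1,\Delta_6,\Delta_0^P,\Delta_0^{P'}\\
D_r\ (r\geq5)&\Delta_1,\Delta_4,\Delta_6,\ldots,\Delta_{2r-2},\Delta_0^P\\
E_6&\Delta_1,\Delta_6,\Delta_8,\Delta_{12},\Delta_0^P,\Delta_5^P
\end{array}
\]
\end{thmB}

Applied to each irreducible summand of $(\fg,\sigma)$, this gives free generators for every semisimple symmetric space; see Section~\ref{s:red}. There we also prove a statement which needs no irreducibility.

\begin{thmC}
On any simply connected Riemannian symmetric space, the isometry-invariant differential operators are the linear combinations of the complete contractions of $\nabla^{2m}$, $m\geq0$.
\end{thmC}

On a compact Riemannian quotient, $\Delta_m$ acts on a normalized joint eigenfunction $f$ by the scalar $(-1)^m\|\nabla^mf\|^2$. Theorem A thus has the following consequence.

\begin{cor}
Let $X$ be irreducible and Riemannian, and not of type $A_r$ with $r\geq4$. The norms $\|\nabla^mf\|_{L^2}$ of a normalized joint eigenfunction $f$ on a compact quotient $\Gamma\backslash X$, $\Gamma\subset G$, determine its spectral parameter up to $\Aut(\Sigma)$.
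\end{cor}

\noindent\textbf{Former results and further comments.}
For Hermitian symmetric spaces, Shimura \cite{Sh} constructed generators from the decomposition of a symmetric algebra under the isotropy group. Engli\v s and Peetre \cite{EP} conjectured that their geometric operators $L_m$ generate. After work of Zhang and Engli\v s in ranks two and three, Schwarz \cite{Sc} showed that $L_1,L_3,\ldots,L_{2r-1}$ are free generators. On these spaces our operators differ from the $L_m$, and Theorem B shows that the metric alone suffices. Explicit algebraic generators are known for symmetric cones and their determinant one hypersurfaces \cite{No,BCH}. Casimir operators do not suffice in general: Helgason \cite{He92} showed that the centre of $\cU(\fg)$ fails to map onto $\DD_G(X)$ for EIII, EIV, EVII and EIX.

The difficulty is the one that Schwarz met for $L_m$. The operators $\Delta_m$ and $\Delta_1^m$ have the same principal symbol, and the new information in $\Delta_m$ has order at most $m$ rather than $2m$. He isolated the corresponding term by counting trees. We use a weight filtration of $\cU(\fg)$ in which the recursion $\Delta_m\mapsto\Delta_{m+1}$ becomes a harmonic oscillator. This is in the spirit of Getzler's rescaling \cite{Ge}. The leading term yields the power sums of the roots. They miss a generator in each resonant degree, and we recover it by computing the next term exactly. In type $A$ we also let the $\Delta_m$ act on one-forms.

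\medskip
\noindent\textbf{Organization.}
Section~\ref{s:def} contains the definitions. Section~\ref{s:sym} collects the structure theory and the invariant theory. In Section~\ref{s:osc} we develop the oscillator model and prove Theorems A and B. Section~\ref{s:red} deals with reducible spaces.

\section{Higher Laplacians on pseudo-Riemannian manifolds}\label{s:def}

Let $X$ be a pseudo-Riemannian manifold. Its Levi-Civita connection $\nabla$ maps complex covariant $k$-tensors to $(k+1)$-tensors; we put the new index first. The formal adjoint $\nabla^*$ is minus the divergence in the first index, and is zero on functions. A \emph{polynomial in $\nabla$ and $\nabla^*$} is a linear combination of compositions of these two operators. Thus it involves no curvature coefficients and no permutations of indices.

For a parallel symmetric tensor $P$ of degree $e$, write
$P(\nabla)=P^{i_1\cdots i_e}\nabla_{i_1}\cdots\nabla_{i_e}$.
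This defines $\Delta_m^P$ and $\Delta_m=\Delta_m^1$ on tensors of every degree. Unless stated otherwise, they act on functions. Multiplying the metric by a constant only rescales these operators.

\section{Higher Laplacians on irreducible symmetric spaces}\label{s:sym}

\subsection{Symmetric spaces}
In Sections~\ref{s:sym} and \ref{s:osc}, $X$ is irreducible. We use the classification and the tables of multiplicities in \cite[Ch.~X]{He78}. The metric is normalized to be the Killing form $(\,|\,)$, and $|Z|^2=(Z|Z)$. Choose orthonormal bases $(X_i)$ of $\fq$ and $(Y_j)$ of $\fh$, and set
\[
 B=\sum Y_j^2,\qquad \Omega=B+\sum X_i^2\quad\text{in }\cU(\fg).
\]
In the adjoint representation $\Omega$ acts by $1$, and $B$ acts on $\fq$ by $\frac12$. Let $C$ denote the action of $B$ on $\fh$. It vanishes on the centre. On a simple ideal it is the ratio of the Killing form of that ideal to the Killing form of $\fg$.

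Let $\fa\subseteq\fq$ be a Cartan subspace and $\fm$ its centralizer in $\fh$. We write $W$ for the Weyl group of $\Sigma$ and $m_\alpha=\dim\fg_\alpha$ for the multiplicities, and we identify $\fa$ with its dual.

\subsection{Invariant differential operators}
We recall from \cite[Ch.~II]{He84} that right differentiation gives a surjective homomorphism $\cR\colon\cU(\fg)^\fh\to\DD_G(X)$ with kernel $\cU(\fg)^\fh\cap\cU(\fg)\fh$. Let $\beta\colon\Pol(\fg)=S\fg\to\cU(\fg)$ be symmetrization. Each invariant operator equals $\cR(\beta u)$ for a unique element
\[
 u\in\cI:=\Pol(\fq)^\fh\cong\Pol(\fa)^W,
\]
which we call its \emph{full symbol}. For homogeneous $u,u'\in\cI$,
\begin{equation}\label{e:mult}
 \cR(\beta u)\cR(\beta u')-\cR(\beta(uu'))\quad\text{has order}\leq\deg u+\deg u'-2.
\end{equation}
Indeed, the top terms agree, and the automorphism $\sigma$ shows that the parity of the degree is preserved.

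By conjugacy of Cartan subspaces, $\Aut(\fg,\sigma)$ acts on $\cI$ through $\Aut(\Sigma)/W$. All of this group occurs. Outside type $D$ it is generated by $-1$, which comes from $\sigma$. In type $D_r$, $r\geq4$, the pair is split or of group type, and diagram automorphisms lift. Hence the full symbols of $\DD^\natural(X)$ form the algebra
\[
 \cI^\natural=\Pol(\fa)^{\Aut(\Sigma)}.
\]
By induction on the order, a subalgebra of $\DD^\natural(X)$ whose principal symbols generate $\cI^\natural$ is all of $\DD^\natural(X)$.

\subsection{Generators}
For even $d>0$ put
\[
 q_d(\xi)=\tr_\fh(\ad\xi)^d=\sum_{\alpha>0}m_\alpha\,\alpha(\xi)^d\qquad(\xi\in\fa).
\]
A homogeneous invariant is \emph{decomposable} if it is a polynomial in invariants of smaller degree. We write $\equiv$ for equality modulo decomposables. Power sums over Weyl orbits are a classical source of basic invariants \cite{Me}. We need the following version with multiplicities. Its proof uses the standard method of evaluating at eigenvectors of elements of $W$, cf.\ \cite{Sp}.

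\begin{lemma}\label{l:gen}\leavevmode
\begin{enumerate}
\item Suppose that $\Sigma$ is neither $E_6$ nor $A_r$ with $r\geq4$, so that $\Aut(\Sigma)$ is a reflection group with distinct degrees. For each degree $d$, the invariant $q_d$ is decomposable in $\cI^\natural$ if and only if $d$ is resonant.
\item In type $A_r$, $r\geq2$, basic invariants of $W$ are given by $P$, the $q_d$ with $d$ even, and the $(\grad q_{d-1}|\grad P)$ with $d\geq5$ odd, where $d\leq r+1$.
\item In type $E_6$, basic invariants of $W$ are $q_2,P,q_6,q_8,(\grad q_6|\grad P),q_{12}$. The $q_d$ generate $\cI^\natural$.
\end{enumerate}
\end{lemma}

\begin{proof}
Degree two is clear, since $q_2=\frac12|\xi|^2$. In the classical types write $p_j=\sum_i\xi_i^j$.

\emph{Types $B$, $C$, $BC$, $D_r$ $(r\neq4)$ and $A_3=D_3$.}
Let $a,b,c$ be the multiplicities of $\xi_i\pm\xi_j$, $\xi_i$ and $2\xi_i$. The binomial theorem gives
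\[
 q_d\equiv\bigl(2ar+b-2^{d-1}(a-2c)\bigr)p_d .
\]
The coefficient is positive if $a\leq2c$, and it is nonzero in type $A_3$. The remaining spaces are those with orthogonal $\fg$, together with EIII and EVII. For BDI the coefficient is $N-2^{d-1}$, and for DIII and $\so_N\oplus\so_N$ it is twice this number. For EIII it is $32-2\cdot2^d$, and for EVII it is $48-3\cdot2^d$. This proves (1) in these types.

\emph{Type $A_r$.}
Up to nonzero factors, $q_d$ is $\sum_{i<j}(\xi_i-\xi_j)^d$ and $(\grad q_{d-1}|\grad P)$ is $\sum_{i,j}(\xi_i-\xi_j)^{d-2}\xi_i^2$. Both sums are $\equiv(r+1)p_d$ in $\cI$, which proves (2). In type $A_2$, the invariant $q_6$ is nonzero at the isotropic vector $(1,e^{2\pi i/3},e^{4\pi i/3})$. This gives (1) for $A_2$.

\emph{Even degrees of $E_6,E_7,E_8$.}
The multiplicities are equal, so we omit them, and we scale the roots to have squared length $2$. Let $h$ be the Coxeter number, $\Lambda$ the root lattice and $\rho$ the half sum of the positive roots. The number $p=h+1$ is a prime not dividing $|W|$.

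Choose a primitive root $g$ modulo $p$ with $g\in1+6\ZZ$. Then $g\rho\in\rho+\Lambda$, and $(g\rho|\alpha)\notin p\ZZ$ for all roots. The only point of $\rho+\Lambda$ in the open fundamental alcove of $W\ltimes p\Lambda$ is $\rho$. Hence $w\rho=g\rho$ modulo $p$ for some $w\in W$. As $w$ has order prime to $p$, the class of $\rho$ lifts to an eigenvector $\xi$ over $\ZZ_p$, whose eigenvalue has order $h$.

All invariants of positive degree less than $h$ vanish at $\xi$. So decomposable invariants of degree at most $h$ have zero differential at $\xi$. It therefore suffices to find a weight $\varpi$ such that
\[
 \sum_{\alpha>0}(\alpha|\varpi)\operatorname{ht}(\alpha)^{n}\neq0\pmod p,\qquad n=d-1 .
\]
Take $\varpi$ minuscule for $E_6$ and $E_7$, and take the highest root, of height $29$, for $E_8$. The heights of the roots with $(\alpha|\varpi)=1$ run through the intervals below. The sum simplifies because $j^n+(p-j)^n=0$ modulo $p$.
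\[
\begin{array}{c|c|l|l}
&p&\text{heights}&\text{sum modulo }p\\ \hline
E_6&13&[1,11],[4,8]&1+4^n\\
E_7&19&[1,17],[5,13],[9,9]&1+5^n+9^n\\
E_8&31&[1,28],[6,23],[10,19]&1-2^n+6^n+7^n+10^n+11^n
\end{array}
\]
For the even degrees $d>2$, in increasing order, the values are
\[
 (11,5,11),\qquad(7,2,3,12,5,3),\qquad(2,26,17,20,14,24,3).
\]
None is zero.

\emph{The rest of (3).}
Let $I_2,I_5=P,I_6=q_6,I_8,I_9,I_{12}$ be basic invariants. Take $w\in W$ of order $9$. Its eigenvalues are the six primitive ninth roots of unity. Thus $w$ is irreducible over $\mathbb Q$, and an eigenvector $\xi$, with eigenvalue $\varepsilon$, is regular. The gradients of $P$ and $q_6$ at $\xi$ are then nonzero and span the eigenlines of $\varepsilon^4$ and $\varepsilon^5$. These lines are dual. So $(\grad q_6|\grad P)$ is nonzero at $\xi$, whereas all decomposables of degree $9$ vanish there.

The algebra $\cI^\natural$ is generated by $I_2,I_6,I_8,I_{12},I_5^2,I_5I_9,I_9^2$. It remains to show that the last three monomials occur in $q_{10},q_{14},q_{18}$, respectively.

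Choose the above $\xi$ over $\ZZ_{19}$, nonzero modulo $19$. Then $q_{18}(\xi)$ is congruent to the number of positive roots not vanishing on $\xi$ modulo $19$. Since $\langle-w\rangle$ acts freely on the roots, this number is $9$, $18$, $27$ or $36$. So $q_{18}(\xi)\neq0$, and $I_9^2$ occurs.

On the Cartan subalgebra of $A_5\subset E_6$ we have
\[
 q_d=\sum_{i<j}(\xi_i-\xi_j)^d+\sum_{i<j<l}(\xi_i+\xi_j+\xi_l)^d .
\]
Let $\xi=(1,\varepsilon,\ldots,\varepsilon^4,0)$, now with $\varepsilon=e^{2\pi i/5}$. All basic invariants except $I_5$ vanish at $\xi$. Expanding binomially gives $q_{10}(\xi)=-3120+1230\neq0$. The derivative of $q_{14}$ at $\xi$ in the direction $(1,\varepsilon^2,\ldots,\varepsilon^8,0)$ is $14(-24995-3220)\neq0$. Hence $I_5^2$ and $I_5I_9$ occur.

\emph{Types $F_4$, $D_4$, $G_2$.}
Let $q_d^l$ and $q_d^s$ be the power sums over the positive long and short roots of $F_4$. An orthogonal involution normalizing $W$ exchanges the directions of these two sets. Thus $q_d^s\equiv\pm2^{-d/2}q_d^l$ for $d=6,8,12$.

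Restrict the invariants of $E_6$ to the fixed space of its diagram automorphism. There $I_5$ and $I_9$ vanish, and $q_d$ becomes $q_d^l+2q_d^s$. These restrictions, for $d=2,6,8,12$, have no common zero except the origin. So they are basic invariants of $F_4$, and $q_d^l$ is indecomposable. This settles $D_4$, because $\Aut(D_4)=W(F_4)$.

In type $F_4$ the ratio of short to long multiplicity is $1$, $2$, $4$ or $8$. Cancellation is therefore possible only for ratio $8$ and $d=6$, which is the case EIX. It does occur there, because $q_6=\frac12\tr_\fg(\ad\xi)^6$ and every sextic invariant of $E_8$ is a multiple of $|\xi|^6$. In type $G_2$ the multiplicities are equal and $q_6^s\equiv\pm3^{-3}q_6^l$, so the claim follows from the case $A_2$.
\end{proof}

\subsection{Higher Laplacians}
View tensor fields as $H$-equivariant functions on $G$ with values in a tensor power of $\fq$. The Levi-Civita connection is the canonical connection of $G\to G/H$. Hence
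\[
 \nabla f=\sum X_i\otimes X_if,\qquad \nabla^*\Bigl(\sum X_i\otimes f_i\Bigr)=-\sum X_if_i .
\]
In particular, scalar polynomials in $\nabla$ and $\nabla^*$ belong to $\DD^\natural(X)$. Moreover, on tensors of every degree, $\Delta^P_m$ is the action of
\begin{equation}\label{e:Phi}
 \Phi^m(\beta P),\qquad\text{where}\quad\Phi(u)=\sum X_i\,u\,X_i .
\end{equation}

\section{An oscillator model}\label{s:osc}

\subsection{Weights}
Every $u\in\cU(\fg)^\fh$ commutes with $B$ and $\Omega$. Consequently
\begin{equation}\label{e:Psi}
 \Psi u:=\Omega u-\Phi u=Bu+\tfrac12\sum[X_i,[X_i,u]] .
\end{equation}
We transport $\Psi$ to $\Pol(\fg)^\fh$ by $\beta$. Write the variable as $\zeta=\eta+\xi\in\fh\oplus\fq$, and the gradient operator as $z=y+x$, with $y=\partial_\eta$ and $x=\partial_\xi$. In expressions formed from these symbols, all differentiations are performed first. Assign the weights
\[
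 \operatorname{wt}\xi=2,\quad\operatorname{wt}\eta=1,\quad\operatorname{wt}y=-1,\quad\operatorname{wt}x=-2 .
\]
Dots will denote terms of lower weight than those displayed. Put $D=\sqrt2\,\ad\xi$, and define the $\fh$-invariant operators
\begin{gather*}
 Q=([y,[y,\xi]]\,|\,x),\qquad V=|[y,[y,\xi]]|^2,\qquad S=|[\eta,y]|^2,\\
 E_\xi=(\xi|x),\qquad E_\eta=(\eta|y),\qquad E_C=(C\eta|y).
\end{gather*}

\begin{lemma}\label{l:exp}
On $\Pol(\fg)^\fh$ we have $\Psi=\Psi_2+\frac5{24}[Q,\Psi_2]+\Xi+\cdots$, where
\[
 \Psi_2=|\eta|^2-\tfrac14(D^2y|y),\qquad
 \Xi=\tfrac5{24}(V-2S-4E_C)+\tfrac12E_\eta .
\]
The map sending $u$ to the full symbol of $\cR(\beta u)$ is $1+\frac1{24}Q+\cdots$, followed by restriction to $\eta=0$.
\end{lemma}

\begin{proof}
Put $T=([\xi,y]\,|\,[\eta,x])$ and $Z=4T-2E_C+E_\xi$. Invariants are annihilated by $[\eta,y]+[\xi,x]$. Applying $[\eta,y]$ to this relation shows that, on invariants,
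\begin{equation}\label{e:inv}
 ([\eta,y]\,|\,[\xi,x])=-S-E_C .
\end{equation}
The last term of \eqref{e:Psi} is
\[
 \tfrac12\bigl(|[\xi,y]+[\eta,x]|^2+\tfrac12E_\xi+E_\eta-E_C\bigr)
 =-\tfrac14(D^2y|y)+\tfrac14Z+\tfrac12E_\eta+\cdots .
\]
On invariants, multiplication by $B$ equals $\sum M_j^2$, where $M_j$ is the average of left and right multiplication by $Y_j$. The formula for the differential of $\exp$ gives
\[
 M_j=\bigl(\zeta\,\big|\,\tfrac{\ad z}2\coth\tfrac{\ad z}2\;Y_j\bigr)
 =(\eta|Y_j)+\tfrac1{12}(\zeta|[z,[z,Y_j]])+O(z^4).
\]
The term of degree $n$ in $z$ has weight at most $1-n$, since $\xi$ can only occur together with an $x$. By \eqref{e:inv},
\[
 (\zeta|[z,[z,\eta]])=-([\zeta,z]\,|\,[\eta,z])=E_C-T+\cdots.
\]
Therefore
\[
 \sum M_j^2=|\eta|^2+\tfrac16(E_C-T)-\tfrac1{12}(E_C+\tfrac12E_\xi)+\cdots=|\eta|^2-\tfrac1{24}Z+\cdots .
\]
So $\Psi=\Psi_2+\frac5{24}Z+\frac12E_\eta+\cdots$. The Jacobi identity and \eqref{e:inv} give
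\[
 [Q,|\eta|^2]=4T+2S+2E_C+E_\xi,\qquad[Q,-\tfrac14(D^2y|y)]=-V .
\]
Thus $Z=[Q,\Psi_2]+V-2S-4E_C$, which proves the first assertion.

For the second, let $x\in\fq$ and $y\in\fh$ be small vectors. Write $e^{-y/2}e^{x+y}=e^{x'}e^{y'}$ with $x'\in\fq$ and $y'\in\fh$. Then $x'$ is odd in $x$, and
\[
 x'=\int_{-1/2}^{1/2}e^{s\ad y}x\,ds+O(x^3)=x+\tfrac1{24}[y,[y,x]]+O(y^4x)+O(x^3).
\]
For $\varphi\in\cI$, the germ $f(e^xe^y)=\varphi(x)$ is $\fh$-invariant on both sides. So $f(e^{x+y})=\varphi(x')$. The number $(\beta(u)f)(e)$ is the Fischer pairing of $\varphi$ with the full symbol of $\cR(\beta u)$, and it is also the pairing of $u$ with $\varphi(x')$. This pairing is nondegenerate on $\cI$. Transposing the substitution $\varphi\mapsto\varphi(x')$ gives the stated formula.
\end{proof}

\subsection{The leading term}
For homogeneous $P\in\cI$ consider the formal series
\[
 F^P(t)=\cR(e^{t\Psi}\beta P)=e^{t\Delta_1}\sum_{m\geq0}\frac{(-t)^m}{m!}\Delta_m^P .
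\]
Since $\DD_G(X)$ is commutative, we may define operators $\kappa_m$ and $\kappa_m^P$ by
\begin{equation}\label{e:kappa}
 \log F^1(t)=\sum_{m\geq2}\kappa_mt^m,\qquad F^P(t)/F^1(t)=\sum_{m\geq0}\kappa_m^Pt^m .
\end{equation}
Write $A(a)=\tanh(a)/a=\sum_{k\geq0}\theta_ka^{2k}$. Every $\theta_k$ is nonzero. Differentiation in $t$ verifies Mehler's formula
\begin{equation}\label{e:mehler}
\begin{gathered}
 u_t:=e^{t\Psi_2}1=c_t\exp(A_t(D)\eta|\eta),\\
 A_t(a)=\frac{\tanh ta}{a},\qquad c_t=\det\nolimits_\fh(\cosh tD)^{-1/2}.
\end{gathered}
\end{equation}
For an even series $g$ put $v_g=\sum_j[g(D)Y_j,[Y_j,\xi]]$. Then $(v_g|\xi')=\tr_\fh(g(D)\ad\xi'\ad\xi)$ for $\xi'\in\fq$. So $v_g$ is the gradient of an invariant, and on $\fa$,
\begin{equation}\label{e:v}
 v_g=\sum_{\alpha>0}m_\alpha\,g(\sqrt2\,\alpha(\xi))\,\alpha(\xi)\,\alpha .
\end{equation}

\begin{proposition}\label{p:first}
Let $k\geq1$.
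\begin{enumerate}
\item The operator $\kappa_{2k}$ has order $2k$ and principal symbol $-2^k\theta_{k-1}q_{2k}/(4k)$.
\item The operator $\kappa_{2k+1}$ has order at most $2k$. Its symbol in degree $2k$ is the coefficient of $t^{2k+1}$ in
\[
 \gamma_t=c_t^{-1}\Bigl(\tfrac14Qu_t+\int_0^te^{(t-s)\Psi_2}\,\Xi\,u_s\,ds\Bigr)\Big|_{\eta=0}.
\]
\item For $m\geq1$, the operator $\kappa_m^P$ has order at most $\deg P+m-1$. If $m$ is odd, its symbol in that degree is a nonzero multiple of $(\grad q_{m+1}|\grad P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $t$ the weight $-2$. By Lemma~\ref{l:exp} and Duhamel's formula,
\[
 e^{t\Psi}=e^{t\Psi_2}+\tfrac5{24}[Q,e^{t\Psi_2}]+\int_0^te^{(t-s)\Psi_2}\,\Xi\,e^{s\Psi_2}\,ds+\cdots .
\]
We have $QP=0$. The operators $\Psi_2$ and $\Xi$ commute with multiplication by $P$, since they do not involve $x$. At $\eta=0$ we have $Q(Pu_t)-PQu_t=2c_t(v_{A_t}|\grad P)$. Hence the full symbol of $F^P(t)$ is
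\[
 c_t\bigl(P+P\gamma_t+\tfrac12(v_{A_t}|\grad P)+\cdots\bigr).
\]
By \eqref{e:mult}, full symbols multiply to this accuracy. So $\log F^1$ and $F^P/F^1$ have the full symbols
\[
 \log c_t+\gamma_t+\cdots\qquad\text{and}\qquad P+\tfrac12(v_{A_t}|\grad P)+\cdots .
\]
Now compare coefficients, using \eqref{e:mehler} and \eqref{e:v}.
\end{proof}

\subsection{The second term}
Let $\omega\in\fg^{\otimes3}$ be the alternating tensor $([Z_1,Z_2]|Z_3)$. Let $D_i$ and $\sigma_i$ denote $D$ and $\sigma$ acting on the $i$-th factor. For a series $F(a,b)$ and an even series $g(a)$, define
\[
 \Theta[F]=-(F(D_1,D_2)\omega\,|\,\omega),\qquad U[g]=\tr_\fh\bigl((2C-1)g(D)\bigr).
\]
The homogeneous parts of $\Theta[F]$ are restrictions to $\fq$ of $\fg$-invariant polynomials on $\fg$. Also $\Theta[g(a)]=\tr_\fg g(D)$, which equals $2\tr_\fh g(D)$ up to an additive constant. Write $\tau_a=\tanh a$, and let $f_k$ be the part of degree $2k$ of
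\[
 f(a,b)=\tau_a\tau_b+\frac{\tau_a+\tau_b}{a+b}.
\]

\begin{proposition}\label{p:second}
For $k\geq1$, the symbol of $\kappa_{2k+1}$ in degree $2k$ is
\[
 \tfrac3{64}\,\Theta[f_k]-\tfrac{3k+1}{32}\,\theta_k\,U[a^{2k}] .
\]
\end{proposition}

\begin{proof}
By homogeneity it suffices to compute $\gamma_1$ for small $\xi\in\fa$. Choose the basis of $\fh$ so that $D^2Y_j=a_j^2Y_j$, and put $w_{jl}=[Y_j,[Y_l,\xi]]+[Y_l,[Y_j,\xi]]$.

\emph{First step.} For $F$ symmetric and even in each variable, and $g$ even, we claim that
\begin{align}
 \sum F(a_j,a_l)\,|[Y_j,Y_l]|^2&=-\tfrac14\Theta[F]-\tfrac14U[2F(a,0)+F(a,a)],\label{e:1}\\
 \sum F(a_j,a_l)\,|w_{jl}|^2&=\tfrac18\Theta[(a-b)^2F]+\tfrac14U[a^2F(a,0)-2a^2F(a,a)],\label{e:2}\\
 |v_g|^2&=-\tfrac14\Theta[ab\,g(a)g(b)].\label{e:3}
\end{align}
The tensor $\omega$ is killed by $D_1+D_2+D_3$, and $\sigma_3\omega$ is killed by $D_1+D_2-D_3$. So only the components with $D_3=0$ and $D_2=-D_1$ contribute to their pairing. Moreover, $\sum(\ad Y_j)^2-\sum(\ad X_i)^2$ is zero on $\fq$ and equals $2C-1$ on $\fh$. For any series $F'$ of even total degree, it follows that
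\[
 -(F'(D_1,D_2)\sigma_3\omega\,|\,\omega)=U[F'(a,-a)].
\]
Likewise, $\sigma_1$ and $\sigma_2$ give $U[F'(0,a)]$ and $U[F'(a,0)]$.

The projection onto $\fh\otimes\fh\otimes\fg$ is $\frac14(1+\sigma_1)(1+\sigma_2)$, and $\sigma_1\sigma_2\omega=\sigma_3\omega$. The tensor $([Y_j,Y_l])$ is the projection of $\omega$, and $(w_{jl})$ is the projection of $\pm(D_1-D_2)\omega/\sqrt2$. Since $D$ is skew and anticommutes with $\sigma$, we obtain \eqref{e:1} and \eqref{e:2}.

For $\alpha,\alpha'\in\Sigma\cup\{0\}$, let $n_{\alpha,\alpha'}$ be the trace of $\sum\ad e^*\ad e$ on $\fg_{\alpha'}$, where $e$ and $e^*$ run through dual bases of $\fg_\alpha$ and $\fg_{-\alpha}$. Then
\begin{equation}\label{e:Theta}
 \Theta[F']=\sum n_{\alpha,\alpha'}\,F'\bigl(\sqrt2\,\alpha(\xi),\sqrt2\,\alpha'(\xi)\bigr).
\end{equation}
As $\fm$ acts on $\fg_\alpha$ with trace zero, $\sum[e,e^*]=m_\alpha\alpha$. Hence
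$n_{-\alpha,\alpha'}-n_{\alpha,\alpha'}=m_\alpha m_{\alpha'}(\alpha|\alpha')$.
Together with \eqref{e:v}, this proves \eqref{e:3}.

\emph{Second step.} Put $\langle O\rangle_s=c_1^{-1}(e^{(1-s)\Psi_2}Ou_s)|_{\eta=0}$, so that
\[
 \gamma_1=\tfrac14\langle Q\rangle_1+\int_0^1\langle\Xi\rangle_s\,ds .
\]
The operator $\Psi_2$ is a sum of one-variable oscillators $\eta^2-\frac14a^2y^2$. Thus $\langle\cdot\rangle_s$ is a centred Gaussian functional on polynomials in $\eta$ and $y$, and Wick's rule applies. Set
\[
 \nu=2s-1,\qquad \mathsf s_a=\frac{\sinh\nu a}{\cosh a},\qquad\mathsf c_a=\frac{\cosh\nu a}{\cosh a}.
\]
The second moments of one oscillator are
\[
 \phi_a=\langle y^2\rangle_s=\frac{\mathsf s_a+\tau_a}a,\quad
 \mu_a=\langle\eta y\rangle_s=\frac{\mathsf c_a-1}2,\quad
 \psi_a=\langle\eta^2\rangle_s=\frac{a(\mathsf s_a-\tau_a)}4 .
\]
Indeed, these functions solve $\partial_s\langle O\rangle_s=\langle[O,\Psi_2]\rangle_s$ and have the values given by \eqref{e:mehler} at $s=1$. Writing $\phi_j$ for $\phi_{a_j}$, and so on, Wick's rule yields
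\begin{align*}
 \langle V\rangle_s&=|v_\phi|^2+\tfrac12\sum\phi_j\phi_l\,|w_{jl}|^2,\\
 \langle S\rangle_s&=\sum(\psi_j\phi_l-\mu_j\mu_l)\,|[Y_j,Y_l]|^2 .
\end{align*}
Apply \eqref{e:1}--\eqref{e:3} and discard the terms odd in $\nu$, which integrate to zero. Then $8\langle V-2S\rangle_s$ becomes
\begin{multline*}
 \Theta\Bigl[\Bigl(\frac ab+\frac ba-3\Bigr)\mathsf s_a\mathsf s_b-3\tau_a\tau_b-(\mathsf c_a-1)(\mathsf c_b-1)\Bigr]\\
 +U\bigl[2a\nu\,\mathsf s_a-3\tau_a^2-\mathsf s_a^2-(\mathsf c_a-1)^2\bigr].
\end{multline*}
The required integrals over $0\leq s\leq1$ are
\[
 \int\mathsf c_a=A(a),\qquad\int a\nu\,\mathsf s_a=1-A(a),\qquad
 \int(\mathsf c_a\mathsf c_b\pm\mathsf s_a\mathsf s_b)=\frac{\tau_a\pm\tau_b}{a\pm b}.
\]
Writing $A=A(a)$ and $\tau=\tau_a$, and omitting additive constants from now on, we get
\begin{gather*}
 \int\langle V-2S\rangle_s=-\tfrac38\Theta[f]+\tfrac12\Theta[A]-\tfrac18U[A+3\tau^2],\\
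 \int\langle E_\eta\rangle_s=\tfrac14\Theta[A],\qquad
 \int\langle E_C\rangle_s=\tfrac18\Theta[A]+\tfrac14U[A].
\end{gather*}

\emph{Third step.} The gradient of $(D^2Y_j|Y_l)$ with respect to $\xi$ is $2w_{jl}$. Hence $\grad\log c_1=-v_A$. The divided difference formula for the derivative of a matrix function now gives
\begin{align*}
 \langle Q\rangle_1&=-2|v_A|^2+2\sum\frac{A(a_j)-A(a_l)}{a_j^2-a_l^2}\,|w_{jl}|^2\\
 &=\tfrac12\Theta[f]-\tfrac12\Theta[A]+\tfrac12U[2A+\tau^2].
\end{align*}
The second line uses \eqref{e:2}, \eqref{e:3}, the relation $aA'=1-\tau^2-A$, and
\[
 \frac{a-b}{a+b}\bigl(A(a)-A(b)\bigr)=2\,\frac{\tau_a+\tau_b}{a+b}-A(a)-A(b).
\]
Adding all contributions, we find $64\gamma_1=3\Theta[f]+U[A+3\tau^2]$. The coefficient of $a^{2k}$ in $\tau^2$ is $-(2k+1)\theta_k$, and the proposition follows.
\end{proof}

\begin{proposition}\label{p:res}
If $d=2k$ is resonant, then the symbol of $\kappa_{d+1}$ in degree $d$ is indecomposable in $\cI^\natural$.
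\end{proposition}

\begin{proof}
By Lemma~\ref{l:gen}, $\tr_\fh D^d\equiv0$. Suppose that $\fh=\fh_1\oplus\fh_2$ and that $C$ acts on $\fh_i$ by the scalar $C_i$. Then
\begin{equation}\label{e:U}
 U[a^d]\equiv2(C_1-C_2)\tr_{\fh_1}D^d,
\end{equation}
where $\tr_{\fh_1}$ is the trace of the compression to $\fh_1$.

\emph{Exceptional spaces.} Here every invariant of $\fg$ of degree $d$ is a multiple of $|\xi|^d$, so $\Theta[f_k]\equiv0$. We must show that $U[a^d]\not\equiv0$.

For EIII and EVII take $\fh_1$ to be the centre, so that $C_1=0\neq C_2$. By the polydisc theorem, $\fh_1$ lies in the sum of $\fm$ and the long root spaces, with equal nonzero components for the $r$ pairs of long roots. So $\tr_{\fh_1}D^4$ is a nonzero multiple of $p_4$.

For EIX take $\fh_1=\mathfrak{sl}_2$ and $\fh_2=\mathfrak e_7$, so that $C_1=\frac1{15}$ and $C_2=\frac35$. The algebra $\fm=\so_8$ lies in $\mathfrak e_7$ and has no nonzero fixed vector in $\fm$ or in a short root space. Thus $\fh_1$ lies in the sum of the long root spaces. By $W$-invariance, $\tr_{\fh_1}D^6$ is a nonzero multiple of $q_6^l$. We saw that $q_6^l$ is indecomposable.

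\emph{Orthogonal spaces.} Let $\fg=\so_N$ with $2N=4^k$. Let $\pm\lambda_1,\ldots,\pm\lambda_{N/2}$ be the eigenvalues of $\sqrt2\,\xi$ in the vector representation, and put $\pi_j=\sum\lambda_i^j$ for even $j$. On $\fa$, $\pi_j$ is a nonzero multiple of $p_j$. In particular, $\pi_d$ is indecomposable.

Apply \eqref{e:Theta} with a Cartan subalgebra of $\fg$ in place of $\fa$. Apart from a multiple of $\tr_\fg D^d$, which is decomposable, we obtain
\[
 2(N-2)\,\Theta[f_k]=\sum f_k(u-v,v-w).
\]
Here $(u,v,w)$ runs through the triples $(\pm\lambda_i,\pm\lambda_j,\pm\lambda_l)$ with $i,j,l$ distinct. Define $\epsilon_k$ by $1/\cosh a=\sum\epsilon_k\theta_ka^{2k}$. Using $\tau_a\tau_{2a}=1-1/\cosh2a$, we find
\begin{align*}
 \ell_1&:=f_k(1,-1)+2f_k(1,0)=(4k+4)\,\theta_k,\\
 \ell_2&:=f_k(1,1)+2f_k(1,-2)=(8N+4N\epsilon_k-2k-2)\,\theta_k .
\end{align*}
The sum over triples is a polynomial of degree at most three in the $\pi_j$. To find its linear term, set $n$ of the $\lambda_i$ equal to $1$ and the others to $0$, and take the coefficient of $n$. The triples with one, two and three nonzero entries contribute
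\[
 2N(N-2)\ell_1,\qquad-2N(\ell_1+\ell_2),\qquad4^{k+1}\ell_1,
\]
respectively. Consequently
\[
 (N-2)\,\Theta[f_k]\equiv N\bigl((N+1)\ell_1-\ell_2\bigr)\pi_d .
\]

Next write $(N-2)\,U[a^d]\equiv\upsilon\,\pi_d$.
\begin{itemize}
\item Let $\fh=\so_r\oplus\so_{N-r}$. The values of $(N-2)C$ are $r-2$ and $N-r-2$. The spaces $\fh\cap(\fg_\alpha+\fg_{-\alpha})$ with $\alpha=\xi_i\pm\xi_j$ contribute equally to the traces on the two ideals. Those with $\alpha=\xi_i$ lie in $\so_{N-r}$ and have dimension $N-2r$. So $\upsilon=(N-2r)^2$.
\item Let $\fh=\mathfrak{gl}_{N/2}$, with centre $\fh_1$. Then $r=N/4$ and $(N-2)C_2=N/2$. The $\lambda_i$ occur in pairs. The space is of tube type, so $\fh_1$ is orthogonal to $\fm$, and $\tr_{\fh_1}D^d=4^k\pi_d/(2r)=4\pi_d$. By \eqref{e:U}, $\upsilon=-4N$.
\item For $\fg=\so_N\oplus\so_N$, the value of $\Theta$ is doubled and $C=\frac12$. So $\upsilon=0$.
\end{itemize}
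In each case $\upsilon$ is an integer less than $N^2$. By Proposition~\ref{p:second}, it remains to prove that
\[
 M=6N^2(k-1-\epsilon_k)+9N(k+1)-(3k+1)\upsilon
\]
is nonzero. The first values of $\epsilon_k$ are
\[
 \epsilon_2=\frac{25}{16},\quad\epsilon_3=\frac{7\cdot61}{2^4\cdot17},\quad
 \epsilon_4=\frac{9\cdot1385}{2^8\cdot31},\quad\epsilon_5=\frac{11\cdot50521}{2^9\cdot691},
\]
in lowest terms. For $k=2$ we get $M=-7\upsilon$, which is nonzero because $\Sigma\neq D_4$. For $k=3,4,5$, the number $M$ is not an integer. Finally, the partial fraction expansions of $\tanh$ and $1/\cosh$ give
\[
 \epsilon_k=\frac\pi2\cdot\frac{\sum_{j\geq0}(-1)^j(2j+1)^{-2k-1}}{\sum_{j\geq0}(2j+1)^{-2k-2}}<\frac\pi2 .
\]
So for $k\geq6$ we have $M>N^2(3k-7-3\pi)>0$.
\end{proof}

\subsection{One-forms}
In type $A_r$ with $r\geq4$, the algebra $\cI^\natural$ is generated by the even power sums and the products of two odd power sums. We obtain these products from the higher Laplacians on one-forms.

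\begin{proposition}\label{p:A}
If $\Sigma=A_r$ with $r\geq4$, then every element of $\DD^\natural(X)$ is a polynomial in $\nabla$ and $\nabla^*$.
\end{proposition}

\begin{proof}
Let $\cA$ and $\cV$ be the spaces of polynomials in $\nabla$ and $\nabla^*$ which map functions to functions and to one-forms, respectively. Let $\gr\cA$ and $\gr\cV$ be the spans of their principal symbols.

The space $\fq$ is the complexification of the traceless Hermitian matrices of size $n=r+1$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Its subspace $\fa$ is the fixed space of the diagonal sign matrices of determinant one. Therefore the elements of $\gr\cV$ map $\fa$ to $\fa$, and we restrict them to $\fa$. The space $\gr\cV$ is a $\gr\cA$-module containing $\xi$. Composition with $\nabla^*$ shows that $(\xi|v)\in\gr\cA$ for $v\in\gr\cV$. By Proposition~\ref{p:first}, all $q_d$ lie in $\gr\cA$.

\emph{First step.} We show by induction on $k$ that $\gr\cV$ is stable under
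\[
 H_k\colon v\mapsto\sum_{\alpha>0}m_\alpha\,\alpha(\xi)^{2k}\alpha(v)\,\alpha .
\]
By \eqref{e:Phi}, the action of $\Phi^j1$ on one-forms preserves $\cV$. So does the action of $\Omega$: being central, it acts on $\cV$ by precomposition with $\Delta_1$. Hence $u=\Psi^{2k+1}1$ preserves $\cV$.

Write $u$ as a sum of products $\beta(u')\beta(u'')$ with $u'\in S\fq$ and $u''\in S\fh$ homogeneous. This reordering changes only terms of weight less than $4k+2$. All $u'$ have even degree, by $\sigma$-invariance. Thus $u$ has order at most $2k$ on one-forms, and the terms with $\deg u'=2k$ have $\deg u''\leq2$. Since the resulting symbol takes values in $\fa$, we may project each term orthogonally to $\fa$.

The terms with $\deg u''=0$ give the symbol of $\cR(u)$ in degree $2k$, which lies in $\gr\cA$. Those with $\deg u''=1$ give zero, because $[\fh,\fa]\perp\fa$. Those with $\deg u''=2$ have top weight, so they are read off from $c_t(A_t(D)\eta|\eta)$. For $v,v'\in\fa$ we have
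\[
 \sum_l([D^{2j}Y_l,[Y_l,v]]\,|\,v')=\tr_\fh(D^{2j}\ad v'\ad v)=2^j(H_jv|v').
\]
So these terms give a nonzero multiple of $H_k$, plus a combination of the $H_j$, $j<k$, with coefficients polynomial in the $q_d$. This completes the induction.

\emph{Second step.} Identify $\fa$ with $\mathbb C^n/\mathbb C(1,\ldots,1)$, and write $\xi^j$ for the class of $(\xi_1^j,\ldots,\xi_n^j)$, where $p_1=0$ and $p_0=n$. After rescaling, $(H_kv)_i=\sum_l(\xi_i-\xi_l)^{2k}(v_i-v_l)$. Hence
\begin{align}
 H_1\xi^j&=n\,\xi^{j+2}+p_2\,\xi^j-p_j\,\xi^2+2p_{j+1}\,\xi,\label{e:H1}\\
 H_k\xi&=\sum_i(-1)^i\tbinom{2k+1}i\,p_i\,\xi^{2k+1-i}.\label{e:Hk}
\end{align}
We claim that $\gr\cV$ contains $\xi^{2k+1}$ and all $p_i\xi^j$ with $i$ odd and $i+j=2k+1$. Pairing with $\xi$ then shows that $p_{2k+2}$ and all $p_ip_{j+1}$ lie in $\gr\cA$, which proves the proposition.

The claim is clear for $k=0$. Assume it for all smaller values of $k$, and compute modulo $\gr\cV$. Applying \eqref{e:H1} to $p_i\xi^{j-2}$ gives $p_i\xi^j\in\gr\cV$ for $j\geq4$. Then $H_1\xi^{2k-1}$ and $H_k\xi$ reduce to
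\[
 n\,\xi^{2k+1}-p_{2k-1}\,\xi^2\qquad\text{and}\qquad n\,\xi^{2k+1}-\tbinom{2k+1}2p_{2k-1}\,\xi^2 .
\]
Thus both $\xi^{2k+1}$ and $p_{2k-1}\xi^2$ lie in $\gr\cV$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem A]
Scalar polynomials in $\nabla$ and $\nabla^*$ belong to $\DD^\natural(X)$. The algebra generated by the $\Delta_m$ contains all $\kappa_m$. Unless $\Sigma=A_r$ with $r\geq4$, their principal symbols generate $\cI^\natural$, by Lemma~\ref{l:gen} and Propositions~\ref{p:first} and \ref{p:res}. This proves (2). Together with Proposition~\ref{p:A}, it proves (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\DD_{<d}$ be the subalgebra of $\DD_G(X)$ generated by the operators of order less than $d$. Let $d\geq4$ be even. By \eqref{e:kappa} and Proposition~\ref{p:first},
\[
 \Delta_d\in d!\,\kappa_d+\DD_{<d}.
\]
If $d$ is resonant, then $\kappa_d\in\DD_{<d}$, since its principal symbol is decomposable. In that case
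\[
 \Delta_{d+1}\in-(d+1)!\,\kappa_{d+1}+\DD_{<d}.
\]
Similarly, for odd $m\geq3$ and $d=\deg P+m-1$, we have $\Delta_m^P\in-m!\,\kappa_m^P+\DD_{<d}$.

So each operator in the table is congruent modulo $\DD_{<d}$ to an operator of order $d$, where $d$ runs through the degrees of $W$. By Lemma~\ref{l:gen} and Propositions~\ref{p:first} and \ref{p:res}, the principal symbols of the latter operators are basic invariants of $W$. In type $D_r$, $r\geq5$, we use here that $\cI$ is generated by $p_2,\ldots,p_{2r-2}$ and $P$. In type $D_4$ we use that $P$ and $P'$ span the quartic invariants modulo $q_2^2$. Averaging over triality shows that $q_6$ remains indecomposable in $\cI$.

Induction on $d$ now shows that the $r$ listed operators generate $\DD_G(X)$. This algebra has transcendence degree $r$, so they are algebraically independent.
\end{proof}

\section{Higher Laplacians on reducible symmetric spaces}\label{s:red}

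Let $X$ be any semisimple symmetric space, and decompose $\fg=\bigoplus\fg_j$ into minimal $\sigma$-stable ideals. The complexified tangent bundle splits into corresponding parallel subbundles $T_j$. The algebra $\DD_G(X)$ is the tensor product of the algebras attached to the pairs $(\fg_j,\sigma)$. Define $\Delta_{m,j}$ and $\Delta^P_{m,j}$ by taking all derivatives and contractions along $T_j$. They are given by \eqref{e:Phi} for $\fg_j$, and our proofs depend only on the complex pair. Hence the lists of Theorem B for all $j$ together form a set of algebraically independent generators of $\DD_G(X)$. This includes the complex symmetric spaces, such as those with reducible isotropy representation excluded in \cite{Sc}.

These operators use the splitting of the tangent bundle. Theorem C shows that arbitrary contractions can be used instead, as far as the isometry group permits. Its proof combines Weyl's invariant theory with the reduction of Jacobi diagrams to chord diagrams, cf.\ \cite{BN}.

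\begin{proof}[Proof of Theorem C]
Let $R$ be the curvature tensor at the base point and $n=\dim X$. By Cartan's theorem, the full isotropy group $K$ is the stabilizer of $R$ in $O(n)$. Let $u$ be the principal symbol of an isometry-invariant operator. It is $K$-invariant, so $gR\mapsto gu$ is a continuous equivariant map on the compact orbit $O(n)R$.

Approximate this map by polynomial maps and average over $O(n)$. The values at $R$ of equivariant polynomial maps form a subspace of the finite-dimensional space of forms of degree $\deg u$. This subspace is closed, so it contains $u$. By the first fundamental theorem for $O(n)$ \cite{We}, $u(\xi)$ is therefore a linear combination of complete contractions of copies of $R$ and $\xi$.

Consider one such contraction. Connected components containing no $\xi$ are constants and can be removed. Replace the coordinates $\xi_i$ by the elements $X_i$ of the enveloping algebra, in any order. This gives an invariant operator with the required leading symbol.

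If a factor $R$ is present, then one of these factors is contracted with some $X_l$. By the symmetries of $R$, we can eliminate it using
\[
 \sum_lR_{ijkl}X_l=-[[X_i,X_j],X_k].
\]
Expanding the commutators gives contractions with fewer factors $R$, in which every component still contains some $X_i$. Repeating this, we arrive at a combination of sums $\sum X_{i_1}\cdots X_{i_{2m}}$ with the indices paired. These are complete contractions of $\nabla^{2m}$. Induction on the order finishes the proof.
\end{proof}

\end{document}
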